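\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Pp}{\mathcal P}
\newcommand{\In}{\mathit{In}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\Next}{\mathit{Next}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\pat}{pat}

\title{\bf Homogenization with function symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
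Atserias and Toru\'nczyk showed that some very simple classes of finite
structures cannot be turned into amalgamation classes by adding finitely
many relations. We determine what becomes possible when finitely many
functions may be added too, while the limit is still required to be
$\omega$-categorical. We prove that 1) every $\omega$-categorical
structure is interpretable, with no additional induced structure, in an
$\omega$-categorical structure that is homogeneous in a finite
signature, and 2) the latter can be presented by a single universal
sentence exactly when the orbits of the former are computable. The
second statement is an analogue of Higman's embedding theorem. It
follows that a constraint satisfaction problem is homogenizable with
functions if and only if it has an $\omega$-categorical template, which
covers all MSO-definable ones. It also follows that the dichotomy
conjectured by Bodirsky and Pinsker for relational signatures fails once
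function symbols are allowed, unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A countable structure is $\omega$-categorical if, for every $k$, its
$k$-tuples fall into finitely many orbits under its automorphisms. The
standard source of such structures is Fra\"{\i}ss\'e's theorem. One
takes an amalgamation class in a finite signature in which the size of a
structure is bounded in terms of the number of its generators. The limit
is then homogeneous and $\omega$-categorical. The random graph and the
rational order arise in this way from relational signatures. Vector
spaces over finite fields and the atomless Boolean algebra need function
symbols, as do the recent examples in Ramsey theory of Brenner,
Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il~\cite{BHJN}.

Homogenization is the attempt to bring a given structure, or class of
finite structures, into this setting by enlarging the signature. For
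relational signatures, sufficient conditions were found by
Covington~\cite{Cov} and by Hubi\v{c}ka and
Ne\v{s}et\v{r}il~\cite{HN}, and Carnevale, Feller, Karl and
Pinsker~\cite{CFKP} have shown that unexpectedly rich behaviour can be
encoded. But there are firm limits. A homogeneous structure in a finite
relational signature has only $2^{k^{O(1)}}$ orbits of $k$-tuples, and it
interprets no infinite group~\cite{Mac}. Atserias and
Toru\'nczyk~\cite{AT} proved that even a class given by forbidding
homomorphisms from an MSO-definable family of treewidth two may fail to
be homogenizable. They asked for conditions that are necessary as well
as sufficient.

We show that, with function symbols, $\omega$-categoricity is the only
restriction left. Every $\omega$-categorical structure $\str M$, in any
signature, is \emph{covered} by an $\omega$-categorical structure
$\str N$ that is homogeneous in a finite signature. This means that
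$\str M$ is a quotient of a unary relation of $\str N$, and that
$\str N$ induces on it exactly the orbits that it had before
(Theorem~\ref{thm:main} in Section~\ref{sec:main}). The closest earlier
result is Hrushovski's encoding of an $\omega$-categorical structure
into one with a finite relational signature (see~\cite{EH,GJKMP}). That
encoding does not give homogeneity, and by the limits above it cannot.

In applications to computer science one also wants a finite description
of the amalgamation class. Higman~\cite{Hig} proved that a finitely
generated group embeds into a finitely presented one if and only if it
is recursively presented. The second half of Theorem~\ref{thm:main} is
the corresponding statement here: the age of $\str N$ can be defined by
one universal sentence, all of whose models are locally finite, if and
only if the orbits of $\str M$ are computable.

The proof has two parts. In Section~\ref{sec:automata} we use automata to
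force every $k$ points to generate a structure so large that the orbit
of the points is little information by comparison. In
Section~\ref{sec:lifts} we store this information, and later a
certificate that it is correct, in relations of bounded arity. There we
use the observation that a clique in a free amalgam lies on one side,
which goes back to Henson~\cite{Hen} and also underlies Hrushovski's
encoding.

In Section~\ref{sec:classes} we apply the theorem to constraint
satisfaction problems (CSPs). We obtain an exact criterion for
homogenizability with functions. It is met by both classes with
forbidden homomorphisms that were shown in~\cite{AT} not to be
homogenizable with relations. We also show that the conjecture of
Bodirsky and Pinsker (see~\cite{BPP}) cannot be extended to signatures
with function symbols. We do not settle that conjecture itself, nor the
question of~\cite{AT} in its relational form.

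\section{Preliminaries}

\paragraph{Structures.}
Unless stated otherwise, signatures are finite and consist of relation
and function symbols of positive arity. We allow the empty structure. A
substructure is a subset closed under the functions, with the induced
relations. We write $A$ for the domain of $\str A$. A structure is
\emph{locally finite} if its finitely generated substructures are
finite. A structure or class is \emph{uniformly locally finite} if the
size of a $k$-generated substructure is bounded by a function of $k$.

\paragraph{Amalgamation.}
An amalgamation class is a class of finite structures that is closed
under isomorphisms and substructures and has the amalgamation property.
The amalgamation is \emph{strong} if any two members whose intersection
is a common substructure are substructures of a third member. Finite
linear orders have strong amalgamation. A countable locally finite
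structure is \emph{homogeneous} if isomorphisms between its finite
substructures extend to automorphisms. Its \emph{age} is the class of
finite structures that embed into it.

We use Fra\"{\i}ss\'e's theorem in the following form~\cite{Hod}. A
uniformly locally finite amalgamation class in a finite signature is the
age of a unique homogeneous structure $\str N$, its limit. The limit is
$\omega$-categorical and eliminates quantifiers. If
$\str A\subseteq\str B$ are in the class, then every embedding of
$\str A$ into $\str N$ extends to $\str B$. We call the class, and its
limit, \emph{finitely presented} if the class consists of the finite
models of a universal sentence all of whose models are locally finite.

\paragraph{Orbits and covers.}
Throughout, $\str M$ is a non-empty countable structure in an arbitrary,
possibly infinite, signature. Finite structures count as
$\omega$-categorical. We say that $\str M$ is \emph{effectively
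$\omega$-categorical} if the number of orbits of $k$-tuples is finite and
computable from $k$, and the orbits of each length can be numbered so
that the orbit of $(a_{i_1},\dots,a_{i_l})$ is computable from the
indices and the orbit of $(a_1,\dots,a_k)$.

A structure $\str N$ with a unary relation $P$ \emph{covers} $\str M$ if
there is a surjection $\pi:P^{\str N}\to M$ such that, for all tuples
$\bar x,\bar y$ from $P^{\str N}$,
\begin{equation}\label{eq:cover}
\pi(\bar y)\in\Aut(\str M)\,\pi(\bar x)
\iff
\pi(\bar y)=\pi(\alpha\bar x)\text{ for some }\alpha\in\Aut(\str N).
\end{equation}
If $\str N$ is $\omega$-categorical, then a relation on $M$ is definable
in $\str M$ exactly when its preimage is definable in $\str N$. In
particular, $\pi$ is an interpretation.

\paragraph{Complexity.}
Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=\exp_h(2^n)$. A bound is
\emph{elementary} if it is at most $\exp_h$ for some $h$. We need the
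following form of Fagin's theorem (see Gr\"adel~\cite{Gra}). On non-empty
finite relational structures equipped with the successor relation and the
two endpoints of a linear order, every polynomial-time property is
defined by a sentence $\exists\bar R\,\forall\bar x\,\psi$, where
$\bar R$ are relation variables and $\psi$ is quantifier-free.

\section{Covers in a finite signature}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\str M$ be a non-empty countable structure.
\begin{enumerate}\itemsep=0pt
\item $\str M$ is $\omega$-categorical if and only if it is covered by a
uniformly locally finite homogeneous structure in a finite signature.
\item $\str M$ is effectively $\omega$-categorical if and only if it is
covered by a finitely presented homogeneous structure.
\end{enumerate}
In both cases the cover can be chosen so that its age has strong
amalgamation and all fibres of $\pi$ are infinite.
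\end{theorem}

\begin{example}
Given $g:\mathbb N\to\mathbb N$, let $\str M$ be the generic structure
with $g(k)$ relations on injective $k$-tuples for each $k\ge1$. It has at
least $2^{g(k)}$ orbits of $k$-tuples, and so does every cover. Thus
$\omega$-categorical homogeneous structures in finite signatures can have
arbitrarily fast orbit growth, and finitely presented ones can exceed any
given computable function. \qed
\end{example}

The proof passes through structures that carry additional data. A
\emph{labelled structure} is a finite structure with a number
$\lambda(\str X)\in\mathbb N$ attached to each substructure $\str X$,
where $\lambda(\emptyset)=0$. Substructures inherit the labels, and
embeddings must preserve them. Ordinary structures are those in which all
labels are~$0$.

A non-empty class of labelled structures is \emph{good} if it is closed
under isomorphisms and substructures, is uniformly locally finite, and
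has strong amalgamation. It has \emph{height} $h\ge1$ if
$\lambda(\str X)<\exp_h(|X|)$ for all its members $\str X$. A good class
of finite height is \emph{elementary} if membership is decidable in
elementary time and the size of its $k$-generated members has a
computable bound. That bound need not be elementary.

A good class $\K'$ is a \emph{lift} of a good class $\K$ if its signature
extends that of $\K$, and every $\str A\in\K'$ has a \emph{base} in $\K$,
subject to the following conditions.
\begin{enumerate}[label=(L\arabic*)]\itemsep=0pt
\item The structure underlying the base is induced in $\str A$ on a fixed
unary relation. Embeddings in $\K'$ restrict to embeddings of the bases.
\item Let $\str B,\str C\in\K'$ be disjoint. Let $\str D\in\K$ contain
their bases as substructures, and no other elements of $B\cup C$. Then
some member of $\K'$ with base $\str D$ contains $\str B$ and $\str C$.
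\end{enumerate}
A lift of a lift is again a lift. The theorem rests on two lemmas.

\begin{lemma}\label{lem:room}
Let $\str M$ be $\omega$-categorical. There is a good class $\K_0$ of
finite height, with a unary relation $P$, and for each $\str A\in\K_0$ an
$\Aut(\str M)$-orbit of maps $P^{\str A}\to M$, called admissible, such
that:
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item an embedding followed by an admissible map is admissible;
\item if $\str B,\str C\in\K_0$ are disjoint, $\pi_B,\pi_C$ are
admissible for them, and $a\in M$, then some member of $\K_0$ containing
$\str B$ and $\str C$ has an admissible map that extends
$\pi_B\cup\pi_C$ and takes the value $a$ outside $B\cup C$.
\end{enumerate}
If $\str M$ is effectively $\omega$-categorical, then $\K_0$ can be
chosen elementary.
\end{lemma}

\begin{lemma}\label{lem:lift}
Every good class of finite height has a lift that consists of ordinary
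structures. If the class is elementary, then the lift can be chosen
finitely presented.
\end{lemma}

We first deduce the theorem. The lemmas are proved in the next two
sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str M$ be $\omega$-categorical. Take $\K_0$ from
Lemma~\ref{lem:room}, its lift $\K$ from Lemma~\ref{lem:lift}, and the
limit $\str N$ of $\K$. In the effective case $\str N$ is finitely
presented. Call a map admissible for a member of $\K$ if it is admissible
for its base. By (L1) and (L2), properties (a) and (b) hold in $\K$.

We build $\pi$ as the union of admissible maps on a chain of finite
substructures of $\str N$. An admissible map extends to any larger finite
substructure: take an admissible map of the larger one and, using (a),
correct it by an automorphism of $\str M$. It can also be extended so as
to take any given value once more: apply (b) with $\str C$ empty and
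embed the result into $\str N$ over the current substructure.
Alternating these steps gives a map $\pi:P^{\str N}\to M$ with infinite
fibres that is admissible on every finite substructure.

The implication from right to left in~\eqref{eq:cover} follows from (a).
Conversely, suppose that $\pi(\bar y)=\gamma\pi(\bar x)$ with
$\gamma\in\Aut(\str M)$. Apply (b) to the substructure $\str B$ generated
by $\bar y$, with the map $\pi$, and to a disjoint copy of the
substructure generated by $\bar x$, with the map $\gamma\pi$. Embed the
result $\str D$ into $\str N$ over $\str B$, and let $\bar x'$ be the
copy of $\bar x$ in it. Some admissible map of $\str D$ agrees on
$\bar x'$ and $\bar y$. Hence all of them do, and
$\pi(\bar x')=\pi(\bar y)$. By homogeneity, $\bar x'=\alpha\bar x$ for
some $\alpha\in\Aut(\str N)$. So $\str N$ covers $\str M$.

For the converse statements, let $\str N$ cover $\str M$.
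By~\eqref{eq:cover}, $\str M$ has at most as many orbits of $k$-tuples as
$\str N$, which proves part~1. Suppose that $\str N$ is presented by a
sentence $\Phi$. By compactness, for each $k$ there is an $n$ such that,
in all models of $\Phi$, the values of the terms of depth at most $n$ at
any $k$-tuple form a substructure. Such an $n$ is found by enumerating
proofs. So we can list the models of $\Phi$ generated by a $k$-tuple.
These represent the orbits of $k$-tuples of $\str N$, and restriction to
subtuples is computable. The kernel of $\pi$ is defined by a fixed
quantifier-free formula. By~\eqref{eq:cover}, two orbits of $k$-tuples
from $P^{\str N}$ lie over the same orbit of $\str M$ exactly when they
are the two halves of an orbit of $2k$-tuples $\bar x\bar y$ with
$\pi(\bar x)=\pi(\bar y)$. This is decidable, so $\str M$ is effectively
$\omega$-categorical.
\end{proof}

\section{Classes of automata}\label{sec:automata}

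In this section we prove Lemma~\ref{lem:room}. Labelling each set of
points by an orbit of $\str M$ would give a good class, but its labels
could be too large. So we make the points generate many further elements.

Let $o(j)$ be the number of orbits of $j$-tuples of $\str M$. Put
\[
f(0)=0,\qquad f(1)=1,\qquad f(j)=(f(j-1)+1)^2+\tau(j)\quad(j\ge2),
\]
where $\tau(j)\ge o(j)$. In the effective case, let $\tau(j)$ be the time
that a fixed machine takes to list the orbits of tuples of length at most
$j$, with their restrictions to subtuples. Then $\min(f(j),n)$ is
computable in time polynomial in $j+n$. In all cases $f$ is increasing,
$f(j)\ge j$, and $f(j)\ge f(j-1)^2$.

\subsection{Glueing tame automata}

An \emph{automaton} is a finite linearly ordered set, partitioned into
\emph{letters} and \emph{states}, with a set of \emph{transitions}
$(u,x,v)$. Here $x$ is a letter, $u<v$ are states, and $v$ is determined
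by $u$ and $x$. We regard it as a structure with the order, a predicate
$P$ for the letters, and a binary function $*$. We set $u*x=v$ if
$(u,x,v)$ is a transition, and $u*x=u$ if there is no such $v$. A
\emph{subautomaton} is a substructure in this sense. A \emph{path} is a
sequence of consecutive transitions; it never repeats a state.

An automaton is \emph{tame} if, for all $j$, every path with at most $j$
distinct letters has length at most $f(j)$.

\begin{example}
Tame automata do not amalgamate. Take states $q_0<\dots<q_{2n}$. On one
side add a letter $x$ with transitions $(q_{2i},x,q_{2i+1})$, and on the
other a letter $y$ with transitions $(q_{2i+1},y,q_{2i+2})$. Both sides
are tame, but no amalgam is tame if $2n>f(2)$. \qed
\end{example}

We show that such failures are prevented by recording an amount of
information about the common part that does not depend on how fast $f$
grows. Let $\str X$ be a subautomaton of $\str V$ with $m$ elements.
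\begin{itemize}\itemsep=0pt
\item Let $\inc(\str X,\str V)$ be the set of pairs $(w,q)$ such that $w$
is a word over the letters of $\str X$, $q$ is a state of $\str X$, and
some path in $\str V$ reads $w$ and ends in $q$.
\item Let $\pat(\str X,\str V)$ be the set of conjunctions of atoms
``$(u,x,v)$ is a transition'', with parameters from $X$ and variables
from a fixed list of length $2(m+1)^2$, that are satisfiable in $\str V$.
\end{itemize}
We call $\str U$ a \emph{mild} extension of its subautomaton $\str V$ if
$\str U$ is tame and $\inc(\str Y,\str U)=\inc(\str Y,\str V)$ for all
subautomata $\str Y$ of $\str V$. This relation is transitive.

\begin{claim}\label{cl:glue}
Let $\str V$ and $\str W$ be tame automata whose intersection is a common
subautomaton $\str X$. Suppose that
$\inc(\str X,\str V)=\inc(\str X,\str W)$ and
$\pat(\str X,\str V)\subseteq\pat(\str X,\str W)$. Then their union
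$\str U$, with any linear order extending both orders, is a mild
extension of each.
\end{claim}

\begin{proof}
The transitions of $\str U$ are those of $\str V$ and those of $\str W$.
Since $\str X$ is a common subautomaton, $\str U$ is an automaton with
subautomata $\str V$ and $\str W$.

Consider a path of $\str U$ whose letters are in $V$. If it never visits
$V$, it is a path of $\str W$. Otherwise, let $q$ be its first state in
$V$. From $q$ on it stays in $\str V$. If the part before $q$ is
non-empty, then it is a path of $\str W$, its letters are in $X$, and
$q\in X$. By the first hypothesis, this part can be replaced by a path of
$\str V$ that reads the same word and ends in $q$. So some path of
$\str V$ has the same word and the same end as the given one. The same
holds with $\str V$ and $\str W$ exchanged. This proves the equalities
required for mildness, and the length bound for paths whose letters all
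lie on one side.

Now take a path of length $\ell$ with exactly $j$ distinct letters, one
of them outside $V$ and one outside $W$. Suppose that $\ell>f(j)$, and
let $m=|X|$. Cutting the path at its states in $X$ leaves at most $m+1$
pieces. Each is a path of $\str V$ or of $\str W$, and so has at most
$j-1$ distinct letters. Therefore
\[
f(j-1)^2\le f(j)<\ell\le(m+1)f(j-1).
\]
It follows that $f(j-1)\le m$ and $\ell\le m(m+1)$. The path thus
involves at most $2\ell+1\le2(m+1)^2$ elements. By the second hypothesis,
those of its transitions that belong to $\str V$ are sent to transitions
of $\str W$ by a map that fixes $X$. Extending this map by the identity
on $W$, we get a path of $\str W$ of length $\ell$ with at most $j$
distinct letters. This contradicts the tameness of $\str W$.
\end{proof}

A tame automaton $\str V$ is \emph{full} over a subautomaton $\str X$ if
no tame $\str W\supseteq\str X$ has
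$\inc(\str X,\str W)=\inc(\str X,\str V)$ and
$\pat(\str X,\str W)\supsetneq\pat(\str X,\str V)$. In that case a mild
extension of $\str V$ changes neither of the two sets, and is again full
over $\str X$. If $\str V$ is not full over $\str X$, then glueing a
witness $\str W$ to $\str V$ along $\str X$ gives, by
Claim~\ref{cl:glue}, a mild extension in which $\pat$ is larger. This can
happen only finitely often. Hence every tame automaton $\str V$ has a
mild extension that is full over all subautomata of $\str V$.

\subsection{The labelled class}

Add to the signature a binary function $s$. It maps pairs of letters to
states, and returns its first argument on all other pairs. Let $\K_0$
consist of the labelled structures $\str A$ of this kind that satisfy the
following conditions.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item Every substructure with $k$ letters has at least $f(k)$ elements.
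\item There are a map $\pi:P^{\str A}\to M$ and a tame automaton $\str W$
that has $\str A$ as a subautomaton and is full over every substructure
$\str X$ of $\str A$, such that $\lambda(\str X)$ codes the triple
\[
\bigl(\text{the orbit of }\pi(\bar x),\ \inc(\str X,\str W),\
\pat(\str X,\str W)\bigr).
\]
Here $\bar x$ lists the letters of $\str X$ in increasing order.
\end{enumerate}
The \emph{witness} $\str W$ carries no function $s$. In the code, the
orbit is given by its number and the two sets by their characteristic
strings, with the elements of $X$ named by their positions. A transition
has three distinct entries, so only one triple is possible for
$X=\emptyset$; its code is $0$. The admissible maps of $\str A$ are the
maps $\gamma\pi$ with $\gamma\in\Aut(\str M)$. They are determined by the
labels, and (a) holds.

The class contains the empty structure and is closed under
substructures. A structure with $k$ generators has at most $k$ letters.
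Its states are reached from at most $k+k^2$ states by paths of length at
most $f(k)$. So $\K_0$ is uniformly locally finite, with a bound
computable from $f$.

If $\str X$ has $m$ elements and $k$ letters, then $f(k)\le m$ by (i).
Hence $o(k)\le\max(o(1),m)$, and the words in $\inc(\str X,\str W)$ have
length at most $m$. There are $2^{m^{O(1)}}$ such words, and
$2^{m^{O(1)}}$ conjunctions that may occur in $\pat(\str X,\str W)$. So
$\K_0$ has finite height.

\begin{claim}\label{cl:amalg}
Let $\str B,\str C\in\K_0$ intersect in a common substructure. Let $Z$ be
a finite set of new elements and
$\Lambda=P^{\str B}\cup P^{\str C}\cup Z$. Suppose that
$\pi:\Lambda\to M$ is admissible on $\str B$ and on $\str C$. Then some
$\str D\in\K_0$ contains $\str B$ and $\str C$, has $\Lambda$ as its set
of letters, and has $\pi$ as an admissible map.
\end{claim}

\begin{proof}
Choose witnesses for $\str B$ and $\str C$ that avoid $Z$ and intersect
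exactly in $B\cap C$. The label of $B\cap C$ is the same on both sides,
so Claim~\ref{cl:glue} applies to them. Take their union and add the
letters in $Z$.

Next, add as new states the set $T$ of all words over $\Lambda$ in which,
for all $j$, every factor with at most $j$ distinct letters has length at
most $f(j)$. This set is finite. Add the transitions $(w,x,wx)$ for
$wx\in T$, and extend the order so that shorter words come first. A path
inside $T$ reads a factor of a word of $T$, and no transition joins $T$
to an old state. So this extension is mild.

Let $D=B\cup C\cup Z\cup T$; it is a subautomaton. Extend $s$ by letting
$s(x,y)$ be the empty word for every pair of letters that lies in neither
$B^2$ nor $C^2$. Pass to a further mild extension $\str W$ that is full
over all substructures of $\str D$, and label $\str D$ by means of $\pi$
and $\str W$. Then (ii) holds. Since $\str W$ is a mild extension of both
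original witnesses, fullness shows that the labels of $\str B$ and
$\str C$ are unchanged.

To check (i), let $\str X\subseteq\str D$ have the letters
$x_1,\dots,x_k$. If they all lie in $B$, then $X\cap B$ is a substructure
of $\str B$ with $k$ letters, and $|X|\ge f(k)$. The same holds for $C$.
Otherwise some $s(x_i,x_j)$ is the empty word, so $X$ contains every word
of $T$ over these letters. Among them are the prefixes of
$(x_1\cdots x_k)^\omega$ of length at most $f(k)$, because a factor of
this word with $j<k$ distinct letters has length $j$. Again
$|X|\ge f(k)$.
\end{proof}

Admissible maps of $\str B$ and $\str C$ can be made to agree on
$B\cap C$ by an automorphism of $\str M$. So Claim~\ref{cl:amalg} gives
strong amalgamation. With $|Z|=1$ it gives (b).

It remains to decide membership in elementary time in the effective case.
Let $\str A$ have $m$ elements. Condition (i) is checked directly. If it
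holds, the required tables of orbits are computed in $O(m)$ steps, by the
choice of $\tau$, and we can check that the recorded orbits are the
restrictions of a single one.

Next, suppose that some tame $\str W\supseteq\str A$ has the recorded
values of $\inc$ and $\pat$ on all substructures of $\str A$. Keep only
$A$, one path for each recorded pair $(w,q)$, and one satisfying
assignment for each recorded conjunction, together with the transitions
among the elements kept. The result is tame, has $\str A$ as a
subautomaton, gives the same values, and has size $2^{m^{O(1)}}$. So the
existence of $\str W$ is decided by exhaustive search. Finally, fullness
over $\str X$ depends only on $\str X$ and the two recorded sets. It is
decided by the same search, applied to $\str X$ and to each larger
candidate for $\pat$. All of this takes elementary time, which completes
the proof of Lemma~\ref{lem:room}. \qed

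\section{Lifts}\label{sec:lifts}

We prove Lemma~\ref{lem:lift} by applying one construction several
times. The idea is to give each finite set of elements a name, to which
information can be attached. The name is reached from a root by reading
the elements in increasing order. In each amalgamation we create a fresh
root, which serves all the sets that did not lie on one side. Their names
are therefore new, and what we attach to them cannot conflict with what
was there before.

\subsection{Naming finite sets}

Let $\K$ be a good class over $\Sigma$, and let $\rho$ be a finite set of
new relation symbols. Let $\Sigma^+$ extend $\Sigma\cup\rho$ by a new
unary relation $\mathit{Base}$, new binary relations $\prec$ and $\In$, a
new ternary relation $E$, and new binary functions $d$ and~$\cdot$\,.
Elements outside $\mathit{Base}$ are called \emph{nodes}. The variables
$x,y,z$ range over $\mathit{Base}$. A \emph{$t$-clique} is a set $S$ such
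that $E(t,u,v)$ holds for all $u,v\in S$. We impose the following axioms.
\begin{enumerate}[label=(T\arabic*)]\itemsep=0pt
\item The relation $\prec$ is a linear order. The functions of $\Sigma$
map base elements to base elements, $d(x,y)$ is a node, and $u\cdot x$ is
a node whenever $u$ is. On all other arguments, a function returns its
first argument. The relations of $\Sigma$ hold only on base elements. The
relations in $\rho\cup\{\In\}$ hold only if the first argument is a node.
\item If $u\cdot x\ne u$, then $u\prec x\prec u\cdot x$.
\item If $t=d(x,y)$ is the $\prec$-least value of $d$ on
$\{x,y,x',y'\}^2$, then $\{t,x',y'\}$ is a $t$-clique.
\item Let $F$ be $\cdot$ or a function of $\Sigma$. If
$\{u_1,\dots,u_r,v\}$ is a $t$-clique, then it remains one after adding
$F(u_1,\dots,u_r)$.
\end{enumerate}
A \emph{sheet} with \emph{root} $t$ is a $t$-clique that contains the
node $t$ and is closed under the functions in (T4). We view it as a
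structure without $d$ and $E$, with $t$ distinguished, and with the
labels of its base if there are any. By (T4), every $t$-clique that
contains the node $t$ lies in a sheet.
\begin{enumerate}[label=(T5)]
\item In every sheet with root $t$ we have $t\prec x$ and
$\neg\In(t,x)$. For every node $u\prec x$ of the sheet, and every $y$ in
it,
\[
\In(u\cdot x,y)\leftrightarrow\bigl(\In(u,y)\vee y=x\bigr)
\qquad\text{and}\qquad
x\prec y\rightarrow u\cdot x\prec y.
\]
\end{enumerate}
A universal statement about all sheets is expressed by a universal
$\Sigma^+$-sentence: quantify over $t$, and require that $t$ and the
other variables form a $t$-clique. So (T1)--(T5) amount to one universal
sentence.

In a sheet with root $t$, put
$[Y]=(\cdots(t\cdot y_1)\cdots)\cdot y_n$ for
$Y=\{y_1\prec\dots\prec y_n\}$.

\begin{claim}\label{cl:names}
In a model of (T1)--(T5), let $X$ be a non-empty finite set of base
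elements, and let $t$ be the least value of $d$ on $X^2$. Then $X$ lies
in a sheet with root $t$. For $Y\subseteq X$ and $x\in X$, we have
$\In([Y],x)$ if and only if $x\in Y$. In particular, $X$ generates at
least $2^{|X|}$ nodes.
\end{claim}

\begin{proof}
By (T3), $X\cup\{t\}$ is a $t$-clique. The statement about $\In$ follows
from (T5) by induction on $|Y|$, together with the statement that
$[Y]\prec x$ whenever $x\in X$ lies above all elements of $Y$.
\end{proof}

Given $\str A\in\K$ and a linear order $\prec$ on $A$, the \emph{standard
sheet} $\Pp(\str A)$ has base $\str A$, has the subsets of $A$ as nodes,
and has root $\emptyset$. The root comes first in the order. The sets
with maximum $x$ come immediately after $x$, ordered lexicographically.
We let $\In(u,x)$ mean $x\in u$. We put $u\cdot x=u\cup\{x\}$ if
$u\prec x$, and $u\cdot x=u$ otherwise. This satisfies (T2) and the
conditions in (T5).

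A class $\Ww$ of sheets is \emph{suitable} if it is closed under
isomorphisms and under substructures containing the root, and contains an
expansion of every standard sheet by relations in $\rho$ that obey (T1).
Let $\K[\Ww]$ consist of the finite models of (T1)--(T5) whose base is
labelled so as to belong to $\K$, and whose sheets belong to $\Ww$. Each
substructure receives the label of its base.

\begin{claim}\label{cl:lift}
If $\Ww$ is suitable, then $\K[\Ww]$ is a good class and a lift of $\K$.
\end{claim}

\begin{proof}
Closure under substructures and (L1) are clear. Consider $k$ generators.
The base of the structure they generate is generated by those of them
that are base elements; let its size be $n$. Every node is reached by
means of $\cdot$ from a generator or from a value of $d$. By (T2), the
steps that change the node read increasing base elements. So the
structure has at most
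\begin{equation}\label{eq:size}
n+(n^2+k)\,2^n
\end{equation}
elements, and the class is uniformly locally finite.

Let $\str B,\str C\in\K[\Ww]$ intersect in a common substructure. Let
$\str D\in\K$ contain their bases and none of their nodes. We construct a
member of $\K[\Ww]$ with base $\str D$ that contains $\str B$ and
$\str C$. This proves both (L2) and strong amalgamation.

Order $B\cup C\cup D$ linearly, extending the orders $\prec$ of $\str B$
and $\str C$. Take an expansion of $\Pp(\str D)$ in $\Ww$, with fresh
nodes and root $t^*$. Insert its nodes into the order, with $t^*$ first
and the sets with maximum $x$ immediately after $x$. Form the union of
$\str B$, $\str C$ and this sheet. Add $E(t^*,u,v)$ for all $u,v$ in the
new sheet. Put $d(x,y)=t^*$ for all $(x,y)\in D^2$ outside $B^2\cup C^2$.
Wherever a function is still undefined, let it return its first argument.

Apart from the order, every new tuple in a relation either comes from
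$\str D$ or begins with a new node. So $\str B$ and $\str C$ are
substructures of the result. Axioms (T1) and (T2) hold by construction.

The $t^*$-cliques are the subsets of the new sheet. The structure induced
on that sheet is the one we chose, because the old tuples of
$\rho\cup\{\In\}$ begin with old nodes. So (T3)--(T5) and membership in
$\Ww$ hold for $t=t^*$.

Let $t\ne t^*$. Every triple $(t,u,v)$ in $E$ comes from $\str B$ or from
$\str C$. So if $S$ is a non-empty $t$-clique, then $S\cup\{t\}$ lies in
$B\cup C$ and cannot meet both $B\setminus C$ and $C\setminus B$. Thus
$S$ is a $t$-clique of $\str B$ or of $\str C$, which gives (T4), (T5)
and membership in $\Ww$. Finally, suppose that $t$ is the least value of
$d$ on $\{x,y,x',y'\}^2$. Since $t^*\prec t$, no value on this set is
$t^*$. Hence the four elements all lie in $B$ or all lie in $C$, and (T3)
is inherited from that side.
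\end{proof}

When $\rho$ is empty and $\Ww$ contains all sheets, we call $\K[\Ww]$ the
\emph{plain lift} of $\K$.

\subsection{Removing the labels}

If $\K$ has height $h+1\ge2$, then its plain lift has height $h$. Indeed,
by Claim~\ref{cl:names}, a member whose base has $m\ge1$ elements has
size at least $2^m$, and its label is less than
$\exp_{h+1}(m)=\exp_h(2^m)$. A member with empty base has label $0$. So
after finitely many plain lifts we may assume that $\K$ has height~$1$,
that is, $\lambda(\str X)<2^{|X|}$.

Let $\rho$ consist of one binary symbol $\mathit{Bit}$. Let $\Ww$ consist
of the sheets in which every substructure $\str X$ of the base, with
elements $x_1\prec\dots\prec x_m$, satisfies
\[
\lambda(\str X)=\sum\bigl\{2^{i-1}:\mathit{Bit}([X],x_i)\bigr\}.
\]
This class is suitable, since $[X]=X$ in a standard sheet. By
Claim~\ref{cl:names}, the label of a member of $\K[\Ww]$ is determined by
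its underlying structure. So every embedding between underlying
structures preserves the labels. Forgetting the labels therefore leaves a
lift of $\K$ that consists of ordinary structures. This proves the first
statement of Lemma~\ref{lem:lift}.

Each of these steps takes an elementary class to an elementary class.
Indeed, the bound~\eqref{eq:size} is computable, the conditions on sheets
can be checked on all subsets, and forgotten labels can be found by
exhaustive search.

\subsection{Finite presentation}

It remains to find a finitely presented lift of an elementary class $\K$
of ordinary structures. For a non-empty finite subset $S$ of a structure
$\str A$, let $\str A|S$ be the relational structure induced on $S$ by the
relations of $\str A$ and the graphs of its functions. A \emph{test} for
$\K$ is an isomorphism-invariant property of finite relational structures
such that, for every finite or infinite $\str A$, the following are
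equivalent:
\begin{itemize}\itemsep=0pt
\item every $\str A|S$ passes the test;
\item $\str A$ is locally finite and its finite substructures belong to
$\K$.
\end{itemize}

\begin{claim}\label{cl:test}
After finitely many plain lifts, $\K$ has a polynomial-time test.
\end{claim}

\begin{proof}
Let $g(k)\ge k$ bound the size of the $k$-generated members of $\K$. We
take $g$ to be the running time of a machine that writes such a bound in
unary. Then $g(k)<n$ is decidable in time polynomial in $k+n$. Reject
$\str A|S$ in two cases:
\begin{itemize}\itemsep=0pt
\item the functions are total on $S$ and the resulting structure is not
in $\K$;
\item for some $k$ with $g(k)<|S|$, there are $k$ elements that generate
$S$ by the partial functions induced on $S$.
\end{itemize}
If $k$ elements generate more than $g(k)$ elements, then adding one value
at a time leads to a rejected set. So this is a test for $\K$, and it
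runs in elementary time.

Suppose that $\K$ has a test running in time polynomial in
$\exp_{h+1}(n)$. We give a test for its plain lift. Reject $\str A|S$ if
it exhibits a violation of (T1)--(T5), with the values of all subterms
involved lying in $S$. Also let $X$ be the set of base elements in $S$,
and reject if $X\ne\emptyset$, $2^{|X|}\le|S|$, and the old test rejects
$X$. This takes time polynomial in $\exp_h(|S|)$.

If nothing is rejected, then $\str A$ satisfies (T1)--(T5). By
Claim~\ref{cl:names}, every non-empty finite subset $X$ of the base can
be padded with $2^{|X|}$ nodes, so it passes the old test. Hence the base
is locally finite with all finite substructures in $\K$.
By~\eqref{eq:size}, $\str A$ is locally finite, and its finite
substructures are in the plain lift. The converse is immediate. We repeat
this until $h=0$.
\end{proof}

So assume that $\K$ has a polynomial-time test. Let
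$\exists\bar R\,\forall\bar x\,\psi$ define it on structures with
successor and endpoints. Let $\rho$ contain binary symbols $\First$ and
$\Last$, a ternary symbol $\Next$, and each symbol of $\bar R$ with one
additional first argument. Define $\Ww$ by the following universal
conditions on a sheet with root $t$.
\begin{enumerate}\itemsep=0pt
\item The relations $\First$, $\Last$ and $\Next$ never hold with first
argument $t$. For every node $u\prec x$,
\begin{align*}
\Last(u\cdot x,y)&\leftrightarrow y=x,\\
\First(u\cdot x,y)&\leftrightarrow\First(u,y)\vee(u=t\wedge y=x),\\
\Next(u\cdot x,y,z)&\leftrightarrow\Next(u,y,z)\vee(\Last(u,y)\wedge z=x).
\end{align*}
\item Suppose that $\First(u,y)$, $\Last(u,z)$, and $\In(u,x_i)$ for all
$i$. Then $\psi(\bar x)$ holds when the endpoints are read as $y$ and
$z$, the successor as $\Next(u,-,-)$, and each $R$ in $\bar R$ as
$R(u,-)$.
\end{enumerate}

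The class $\Ww$ is suitable. In $\Pp(\str A)$, let the first three
relations describe the endpoints and the successor relation of each set
$u\subseteq A$. Each non-empty $\str A|u$ passes the test, so we can take
the relations $R(u,-)$ to be witnesses for $\bar R$.

Let $\Phi$ be the universal sentence stating (T1)--(T5) and, for all
sheets, conditions 1 and~2. Every member of $\K[\Ww]$ satisfies $\Phi$.
Conversely, take any model of $\Phi$ and a non-empty finite subset $X$ of
its base. Let $u=[X]$ in the sheet given by Claim~\ref{cl:names}. The
names of the non-empty initial segments of $X$ differ from the root, so
induction with condition~1 shows that $\First(u,-)$, $\Last(u,-)$ and
$\Next(u,-,-)$ have their intended meaning on $X$. By condition~2, $X$
passes the test. So the base is locally finite and its finite
substructures are in $\K$. By~\eqref{eq:size} the whole model is locally
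finite, and if it is finite, it belongs to $\K[\Ww]$. Thus $\K[\Ww]$ is
finitely presented, and Lemma~\ref{lem:lift} is proved. \qed

\section{Classes closed under inverse homomorphisms}\label{sec:classes}

Let $\Sigma$ be a finite relational signature. For a $\Sigma$-structure
$\str M$, let $\csp(\str M)$ be the class of finite structures with a
homomorphism to $\str M$. Call a class $\Cc$ of finite
$\Sigma$-structures \emph{homogenizable with functions} if there is a
uniformly locally finite amalgamation class, in a finite signature
extending $\Sigma$, such that $\Cc$ consists of the structures that embed
into the $\Sigma$-reducts of its members. If no function symbols are
used, this is the notion of~\cite{AT}.

\begin{theorem}\label{thm:classes}
Let $\Cc$ be closed under inverse homomorphisms and contain a non-empty
structure. Then $\Cc$ is homogenizable with functions if and only if
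$\Cc=\csp(\str M)$ for some $\omega$-categorical $\str M$. If $\str M$ is
effectively $\omega$-categorical, then the amalgamation class can be
chosen finitely presented.
\end{theorem}

\begin{proof}
If $\Cc$ is homogenizable with functions, let $\str M$ be the
$\Sigma$-reduct of the limit. It is $\omega$-categorical and has age
$\Cc$. Closure under inverse homomorphisms gives $\Cc=\csp(\str M)$.

Conversely, let $\str N$ and $\pi$ be given by Theorem~\ref{thm:main},
over a signature disjoint from $\Sigma$. For $R\in\Sigma$, the preimage
of $R^{\str M}$ is defined in $\str N$ by a quantifier-free formula
$\varphi_R$. Expand the members of the age of $\str N$ by the relations
of $\Sigma$ in all ways that satisfy
$\forall\bar x\,(R(\bar x)\to\varphi_R(\bar x))$. This is an amalgamation
class: take a strong amalgam of the reducts, with the unions of the new
relations. It is uniformly locally finite, and it is finitely presented
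if $\str N$ is.

The $\Sigma$-reduct of a member maps homomorphically to $\str M$, by
$\pi$ on $P$ and arbitrarily elsewhere. Conversely, let
$h:\str I\to\str M$ be a homomorphism with $\str I$ finite. As the fibres
of $\pi$ are infinite, we can identify $I$ with a subset of $P^{\str N}$
on which $\pi=h$. The substructure generated by $I$, expanded by the
relations of $\str I$, is a member into which $\str I$ embeds.
\end{proof}

This criterion can be stated by counting. Bodirsky, Hils and
Martin~\cite{BHM} proved that a CSP has an $\omega$-categorical template
if and only if, for each $n$, there are only finitely many instances with
$n$ marked elements up to the following equivalence: glueing any third
instance along the marked elements gives the same answer for both.
Bodirsky, Kn\"auer and Rudolph~\cite{BKR} proved that every CSP definable
in MSO has an $\omega$-categorical template. Hence:

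\begin{corollary}
Every MSO-definable CSP is homogenizable with functions.
\end{corollary}

This applies to the two classes $\mathrm{Forb}_h(\mathcal F)$ and
$\mathrm{Forb}_h(\mathcal G)$ of~\cite{AT}. Their forbidden structures
are connected, so they are CSPs. A homomorphism from a member of
$\mathcal F$ amounts to a directed walk from a source to a target within
the common neighbourhood of a red and a blue vertex. A homomorphism from
a member of $\mathcal G$ exists when, for some blue vertex, a red vertex
belongs to every set that contains the neighbours of the blue one and
contains each vertex having a left and a right son in the set. Both
conditions are expressible in MSO.

Bodirsky and Pinsker conjectured that the CSP of a reduct of a finitely
presented homogeneous \emph{relational} structure is in P or is
NP-complete (see~\cite{BPP}). With function symbols, even the weaker
alternative between P and NP-hard fails.

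\begin{corollary}
If $\mathrm P\ne\mathrm{NP}$, then some finitely presented homogeneous
structure has a reduct to one binary relation whose CSP is in
$\mathrm{coNP}$, is not in $\mathrm P$, and is neither
$\mathrm{NP}$-hard nor $\mathrm{coNP}$-hard.
\end{corollary}

\begin{proof}
Bodirsky and Grohe~\cite{BG} proved that, unless
$\mathrm P=\mathrm{coNP}$, there is a set of finite tournaments such that
the generic oriented graph $\str M$ omitting them has a CSP that is in
coNP, but is neither in P nor coNP-complete. This CSP is not NP-hard
either, since otherwise $\mathrm{NP}=\mathrm{coNP}$ and it would be
coNP-complete. A finite oriented graph embeds into $\str M$ exactly when
it has a homomorphism to $\str M$. So the homogeneous structure $\str M$
has a decidable age, and is effectively $\omega$-categorical. Now apply
Theorem~\ref{thm:classes} and take the limit.
\end{proof}

\section{Conclusion}

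Up to covers, Fra\"{\i}ss\'e's construction in a finite signature yields
all $\omega$-categorical structures, and a single universal sentence
suffices for exactly the effective ones. So a property that passes to
interpretable structures holds for all $\omega$-categorical structures as
soon as it holds for those that are homogeneous in a finite signature.
For CSPs with $\omega$-categorical templates, the obstruction
of~\cite{AT} is specific to relational signatures.

In our covers, $k$ elements can generate exponentially many others, or
far more. If instead a finitely presented class has a polynomial bound on
the size of its $k$-generated members, then the CSPs of the relational
reducts of its limit are in NP. It would be interesting to know which
structures have covers of this kind, and whether their CSPs admit a
dichotomy. A second question concerns axioms. We axiomatize the age of
the cover, not its complete theory. Is every effectively
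$\omega$-categorical structure interpretable in an $\omega$-categorical
structure whose complete theory is finitely axiomatizable?

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{AT} A.~Atserias and S.~Toru\'nczyk. Non-homogenizable classes of
finite structures. \emph{CSL 2016}, 16:1--16:16. arXiv:1605.01199.
\bibitem{BG} M.~Bodirsky and M.~Grohe. Non-dichotomies in constraint
satisfaction complexity. \emph{ICALP 2008}.
\bibitem{BHM} M.~Bodirsky, M.~Hils and B.~Martin. On the scope of the
universal-algebraic approach to constraint satisfaction. \emph{Log.
Methods Comput. Sci.} 8(3), 2012.
\bibitem{BKR} M.~Bodirsky, S.~Kn\"auer and S.~Rudolph.
Datalog-expressibility for monadic and guarded second-order logic.
\emph{ICALP 2021}.
\bibitem{BPP} M.~Bodirsky, M.~Pinsker and A.~Pongr\'acz. Projective clone
homomorphisms. \emph{J. Symbolic Logic} 86, 2021.
\bibitem{BHJN} S.~Brenner, J.~Hubi\v{c}ka, C.~Jahel and
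J.~Ne\v{s}et\v{r}il. Parity obstructions to precompact Ramsey expansions.
arXiv:2611.38698.
\bibitem{CFKP} R.~Carnevale, R.~Feller, L.~Karl and M.~Pinsker. Encodings
into finitely homogeneous structures: Thomas' conjecture.
arXiv:2612.46848.
\bibitem{Cov} J.~Covington. Homogenizable relational structures.
\emph{Illinois J. Math.} 34, 1990.
\bibitem{EH} D.~M.~Evans and P.~R.~Hewitt. Counterexamples to a
conjecture on relative categoricity. \emph{Ann. Pure Appl. Logic} 46,
1990.
\bibitem{GJKMP} P.~Gillibert, J.~Jonu\v{s}as, M.~Kompatscher, A.~Mottet
and M.~Pinsker. When symmetries are not enough: a hierarchy of hard
constraint satisfaction problems. arXiv:2002.07054.
\bibitem{Gra} E.~Gr\"adel. Capturing complexity classes by fragments of
second-order logic. \emph{Theoret. Comput. Sci.} 101, 1992.
\bibitem{Hen} C.~W.~Henson. Countable homogeneous relational structures
and $\aleph_0$-categorical theories. \emph{J. Symbolic Logic} 37, 1972.
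\bibitem{Hig} G.~Higman. Subgroups of finitely presented groups.
\emph{Proc. Roy. Soc. London Ser. A} 262, 1961.
\bibitem{Hod} W.~Hodges. \emph{Model Theory}. Cambridge University Press,
1993. Chapter~7.
\bibitem{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. Universal structures
with forbidden homomorphisms. In \emph{Logic Without Borders}, De
Gruyter, 2015.
\bibitem{Mac} D.~Macpherson. Interpreting groups in $\omega$-categorical
structures. \emph{J. Symbolic Logic} 56, 1991.
\end{thebibliography}

\end{document}
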